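\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\C}{\mathcal C}
\newcommand{\Eg}{E_{\mathrm g}}
\newcommand{\Pat}{\mathrm{Pat}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\!\upharpoonright\!}

\begin{document}
\title{Conjugacy of almost automorphic Cantor minimal systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Borel complexity of topological conjugacy for almost automorphic Cantor minimal systems. It is Borel bireducible with an explicit relation $\Eg$, which compares countable sets of finite partial functions on $\R$ up to the addition of a single function. The same holds for the smaller class of regular Toeplitz systems, not assumed expansive, and for the larger class of proximal extensions of equicontinuous systems. Every orbit equivalence relation of a non-archimedean abelian Polish group reduces to $\Eg$, but $=^{++}$ does not. Hence conjugacy on each of these classes is neither Borel nor Borel complete. In particular, conjugacy is strictly simpler than orbit equivalence for Toeplitz systems, and strictly more complex than orbit equivalence for the regular ones.
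\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the classification, up to conjugacy, of the Cantor minimal systems that are closest to group rotations.

The difficulty of a classification problem is measured by Borel reducibility. We write $E\le_B F$ if some Borel map $f$ satisfies
$$x\,E\,y\iff f(x)\,F\,f(y).$$
We write $E\sim_B F$ if there are reductions both ways, and $E<_BF$ if there is one from $E$ to $F$ only. Two standard yardsticks are the equality $=^+$ of countable sets of reals and the universal orbit equivalence relation $E_{S_\infty}$ of the infinite symmetric group. A relation bireducible with $E_{S_\infty}$ is called {\em Borel complete}. See \cite{GaoBook} for background.

For orbit equivalence, both yardsticks are already attained by Toeplitz subshifts.

\begin{theorem}[Melleray \cite{Mel}; Gao--Li--Sun \cite{GLS}]\label{thm:OE}
Orbit equivalence is Borel complete for Cantor minimal systems and for Toeplitz subshifts. It is Borel bireducible with $=^+$ for uniquely ergodic Cantor minimal systems and for regular Toeplitz subshifts.
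\end{theorem}

For conjugacy, Kaya \cite{Kaya} showed that pointed Cantor minimal systems have complexity $=^+$. Deka, Garc\'ia-Ramos, Kasprzak, Kunde and Kwietniak \cite{DGKKK} showed that the unpointed relation is not Borel. Its degree is now known on the whole space, and also in finite rank.

\begin{theorem}[Dai--Deng--Shi--Wu--Yang \cite{DDSWY}; Li--Peng \cite{LP}]\label{thm:conj}
Conjugacy of Cantor minimal systems is Borel complete. For systems of finite topological rank it is Borel bireducible with $E_0$.
\end{theorem}

We ask whether systems of Toeplitz type carry the full complexity of conjugacy, as they do for orbit equivalence. Let $\rho\colon X\to K$ be the map from a minimal system onto its maximal equicontinuous factor. The system is {\em proximally equicontinuous} if any two points in one fiber of $\rho$ are proximal. It is {\em almost automorphic} if some fiber is a singleton. An almost automorphic Cantor system for which $K$ is an odometer is a {\em Toeplitz system}, and it is {\em regular} if Haar almost every fiber is a singleton. Up to conjugacy, the infinite Toeplitz subshifts are the expansive Toeplitz systems \cite{Dow}.

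The answer involves the following relation. A {\em pattern} is a function from a finite subset of $\R$ to $\R$. Two countable sets $S,S'$ of patterns are {\em gauge equivalent}, written $S\,\Eg\,S'$, if there is a function $t\colon\R\to\R$ with
$$S'=S+t:=\{s+t\res\dom s\colon s\in S\}.$$

\begin{theorem}\label{thm:main1}
These five relations have the same Borel reducibility degree:
\begin{enumerate}
\item[\rm (i)] Conjugacy of proximally equicontinuous Cantor minimal systems.
\item[\rm (ii)] Conjugacy of almost automorphic Cantor minimal systems.
\item[\rm (iii)] Conjugacy of Toeplitz systems.
\item[\rm (iv)] Conjugacy of regular Toeplitz systems over the odometer $\prod_{p}\Z/p\Z$, where $p$ ranges over the odd primes.
\item[\rm (v)] Gauge equivalence $\Eg$.
\end{enumerate}
\end{theorem}

The second theorem locates this degree. Here $=^{++}$ is the equality of countable sets of countable sets of reals.

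\begin{theorem}\label{thm:main2}\
\begin{enumerate}
\item[\rm (1)] The relation $=^+$, and the orbit equivalence relation of every Borel action of a non-archimedean abelian Polish group, are Borel reducible to $\Eg$.
\item[\rm (2)] The relation $=^{++}$ is not Borel reducible to $\Eg$, nor to flip conjugacy of proximally equicontinuous Cantor minimal systems.
\end{enumerate}
Consequently, the relations in Theorem~\ref{thm:main1} are neither Borel nor Borel complete.
\end{theorem}

Together with Theorem~\ref{thm:OE}, this shows that regularity reverses the order between conjugacy and orbit equivalence.

\begin{corollary}\label{cor:reverse}
For Toeplitz systems, conjugacy is strictly below orbit equivalence under $\le_B$. For regular Toeplitz systems, it is strictly above.
\end{corollary}

Isomorphism relations that are neither Borel nor Borel complete were found for abelian $p$-groups by Friedman and Stanley \cite{FS}, and for complete first-order theories by Ulrich, Rast and Laskowski \cite{URL}. In our setting the cause is commutativity. Two factor maps onto the same subshift are distinguished by a single element of a compact abelian group. Once a countable set of reals has been fixed, only an action of an abelian group remains. Such actions can be non-Borel, but they cannot encode a free measure-preserving action of a nonamenable group.

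Our lower bounds use systems that are not expansive. We do not settle whether conjugacy of Toeplitz {\em subshifts} is hyperfinite, the problem studied in \cite{ST}.

Section~\ref{sec:2} collects the background. Theorem~\ref{thm:main1} is proved in Section~\ref{sec:3}. Theorem~\ref{thm:main2} and Corollary~\ref{cor:reverse} are proved in Section~\ref{sec:4}.

\section{Preliminaries\label{sec:2}}

\subsection{Equivalence relations and group actions}
Nonempty countable sets are always coded by sequences that enumerate them, with repetitions allowed. From \cite{Kec} we use the Kuratowski--Ulam theorem (8.41), the topological zero--one law (8.46), the fact that category quantifiers preserve Borelness (16.1), and the Lusin--Novikov theorem (18.10).

A Polish group is {\em non-archimedean} if its open subgroups form a neighborhood basis at the identity. We need the following known results.
\begin{enumerate}
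\item[(F1)] Every Borel action of a Polish group $A$ has an equivariant Borel embedding into the translation action of $A$ on sequences of closed subsets of $A$ (Becker--Kechris \cite[Theorem 2.6.1]{BK}).
\item[(F2)] Some continuous action of $\Z^\N$ on a Polish space has a non-Borel orbit equivalence relation (Solecki \cite{Sol}).
\item[(F3)] A countable Borel equivalence relation that is Borel reducible to an orbit equivalence relation of a non-archimedean abelian Polish group is hyperfinite (Ding--Gao \cite[Theorem 6.1]{DG}).
\item[(F4)] A free probability-measure-preserving action of a nonamenable countable group is not hyperfinite on any conull Borel set. A countable Borel equivalence relation with a hyperfinite subrelation of finite index is hyperfinite (see \cite[Section 1]{JKL}).
\end{enumerate}

\subsection{Minimal systems and their equicontinuous factors}
Let $\C$ be the Cantor space and $M(\C)$ the Polish space of its minimal homeomorphisms. Every class of Cantor minimal systems carries the Borel structure inherited from $M(\C)$. By Stone duality, conjugacy on $M(\C)$ is Borel reducible to $E_{S_\infty}$. Two systems are {\em flip conjugate} if one is conjugate to the other or to its inverse.

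Points $x,x'$ of a system $(X,\varphi)$ are {\em proximal} if $\inf_n d(\varphi^nx,\varphi^nx')=0$. Suppose that $X$ is minimal and that $\rho\colon X\to K$ is an equicontinuous factor with a singleton fiber. Moving any other fiber toward this one shows that its points are pairwise proximal. Every equicontinuous factor identifies proximal points, so $\rho$ is the maximal equicontinuous factor. In particular, the classes in Theorem~\ref{thm:main1} decrease from (i) to (iv).

For a minimal $\Z$-system, two points lie in the same fiber over the maximal equicontinuous factor if and only if all continuous eigenfunctions agree on them. This happens if and only if they are regionally proximal. Moreover, a factor map between minimal systems carries the regionally proximal relation {\em onto} the regionally proximal relation; see \cite[Chapters 7 and 9]{Aus}. Factor maps also preserve proximality, so we obtain:
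\begin{enumerate}
\item[(F5)] Factors of proximally equicontinuous minimal systems are proximally equicontinuous.
\end{enumerate}

Let $\mathcal Y$ be the standard Borel space of minimal subshifts whose alphabet is a finite subset of $\N$. Finite orbits are allowed. Write $\sigma$ for the shift and $\T=\R/\Z$.

\begin{lemma}\label{lem:rho}
There is a Borel map $(Y,y)\mapsto\rho_Y(y)\in\T^\N$, defined for $y\in Y\in\mathcal Y$, such that each $\rho_Y$ is continuous, $\rho_Y\circ\sigma-\rho_Y$ is constant, and $\rho_Y$ has the same fibers as the maximal equicontinuous factor map of $Y$.
\end{lemma}

\begin{proof}
Select $y_Y\in Y$ in a Borel way. An element $\lambda\in\T$ is a continuous eigenvalue of $Y$ if and only if $\sigma^ny_Y\mapsto n\lambda$ is well defined and uniformly continuous. This is a Borel condition on $(Y,\lambda)$ with nonempty countable sections. So there is a Borel enumeration $(\lambda_j(Y))_{j\in\N}$ of the eigenvalues. Let $\rho_Y$ be the continuous extension of $\sigma^ny_Y\mapsto(n\lambda_j(Y))_j$. Then $\rho_Y(y)=\lim_k(n_k\lambda_j(Y))_j$, where $n_k\ge0$ is least such that $\sigma^{n_k}y_Y$ agrees with $y$ on $[-k,k]$. This is Borel in $(Y,y)$.
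\end{proof}

\subsection{Gauge equivalence}
Let $B$ be an abelian group on a standard Borel space, with Borel operations. Let $\Pat(B)$ be the space of functions from finite subsets of $\R$ to $B$. Define $\Eg(B)$ on countable subsets of $\Pat(B)$ as in the Introduction, now with $t\colon\R\to B$. Thus $\Eg=\Eg(\R)$.

Elements of the domain of a pattern are called {\em vertices}. Only the Borel structure of the vertex space matters, so we may draw vertices from any standard Borel space.

For a countable $S\subseteq\Pat(B)$, let $V(S)$ be the set of all vertices that occur in $S$, and put
$$\Delta(S)=\big\langle s(v)-s'(v)\colon s,s'\in S,\ v\in\dom s\cap\dom s'\big\rangle\le B.$$
Both are countable, can be enumerated in a Borel way, and are invariant under $\Eg(B)$. For $v\in V(S)$, let $b_S(v)$ be the value at $v$ of the first listed pattern that is defined at $v$. Put $b_S=0$ elsewhere. All patterns in $S-b_S$ take values in $\Delta(S)$. Consequently,
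\begin{equation}\label{eq:base}
S'=S+t\ \Longrightarrow\ (t+b_S-b_{S'})(v)\in\Delta(S)\ \text{ for all }v\in V(S).
\end{equation}

Let $F(Z)$ denote the free abelian group on a set $Z$, and let $F=F(\R)$.

\begin{lemma}\label{lem:free}
For every $B$ as above, $\Eg(B)\le_B\Eg(F)\le_B\Eg$.
\end{lemma}

\begin{proof}
An injective Borel homomorphism $\iota\colon B_1\to B_2$ induces a reduction of $\Eg(B_1)$ to $\Eg(B_2)$, since $\iota S'=\iota S+t$ forces $t(v)\in\iota(B_1)$ for $v\in V(S)$. The group $F(B)$ embeds in $F$ in this way. The group $F$ embeds in $\R$, because $\R$ has a perfect $\mathbb Q$-linearly independent subset \cite[19.2]{Kec}. So it suffices to reduce $\Eg(B)$ to $\Eg(F(B))$.

Let $\varepsilon\colon F(B)\to B$ be the evaluation homomorphism. Given $S$, put
$$\widetilde S=\{u\in\Pat(F(\Delta(S)))\colon \varepsilon\circ u\in S-b_S\}.$$
This set is countable, it depends on $S$ in a Borel way, and $\varepsilon\widetilde S=S-b_S$. If $\widetilde{S'}=\widetilde S+\tau$, then $S'=S+(b_{S'}-b_S+\varepsilon\circ\tau)$. Conversely, suppose $S'=S+t$. Then $\Delta(S')=\Delta(S)$. By \eqref{eq:base} there is $\tau\colon\R\to F(\Delta(S))$ with $\varepsilon\circ\tau=t+b_S-b_{S'}$ on $V(S)$. For this $\tau$ we have $\widetilde{S'}=\widetilde S+\tau$.
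\end{proof}

\section{Almost automorphic systems and gauge equivalence\label{sec:3}}

The classes in Theorem~\ref{thm:main1} are nested. By Lemma~\ref{lem:free}, the theorem therefore follows once we reduce (i) to $\Eg(\T^\N)$ and reduce $\Eg(F)$ to (iv).

\subsection{The upper bound}
We start with the rigidity of factor maps. For Toeplitz subshifts it is classical that a factor map is determined by the rotation it induces on the odometer; see \cite{DKL,Dow}.

\begin{lemma}\label{lem:rigid}
Let $(X,\varphi)$ be minimal, let $Y\in\mathcal Y$, and let $\pi_1,\pi_2\colon X\to Y$ be factor maps. Then $\rho_Y\circ\pi_1-\rho_Y\circ\pi_2$ is constant. If this constant is $0$ and $X$ is proximally equicontinuous, then $\pi_1=\pi_2$.
\end{lemma}

\begin{proof}
The difference is continuous and $\varphi$-invariant, hence constant. Under the further hypotheses, $\pi_1(x)$ and $\pi_2(x)$ are proximal by (F5). So the minimal set $(\pi_1,\pi_2)(X)\subseteq Y\times Y$ meets the diagonal, and is therefore contained in it.
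\end{proof}

\begin{theorem}\label{thm:upper}
There is a Borel map $\varphi\mapsto S(\varphi)$ on $M(\C)$ whose restriction to the proximally equicontinuous systems reduces conjugacy to $\Eg(\T^\N)$.
\end{theorem}

\begin{proof}
Fix $x_0\in\C$. In this proof a {\em factor map of $\varphi$} means a factor map from $(\C,\varphi)$ onto a member of $\mathcal Y$. These are exactly the itinerary maps $x\mapsto(a(\varphi^nx))_{n\in\Z}$ of the countably many continuous functions $a\colon\C\to\N$.

The vertex space is the disjoint union of $\mathcal Y$ and a space of {\em labels}. A label is a compact subset of $(\N^\Z)^m$ for some $m\ge1$. Let $\pi_1,\dots,\pi_m$ be factor maps of $\varphi$ whose images $Y_1,\dots,Y_m$ are pairwise distinct, and let $J$ be the label $(\pi_1,\dots,\pi_m)(\C)$. To this tuple we attach the pattern
$$Y_i\mapsto\rho_{Y_i}(\pi_i(x_0))\quad(1\le i\le m),\qquad J\mapsto0.$$
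Let $S(\varphi)$ be the set of all such patterns. By Lemma~\ref{lem:rho}, it can be enumerated as a Borel function of $\varphi$.

Suppose that $h$ is a homeomorphism with $h\psi=\varphi h$. Then $\pi\mapsto\pi\circ h$ is a bijection from the factor maps of $\varphi$ to those of $\psi$, and it preserves images and labels. For a factor map $\pi$ of $\varphi$ onto $Y$, put
$$t(Y)=\rho_Y(\pi(hx_0))-\rho_Y(\pi(x_0)).$$
By the first part of Lemma~\ref{lem:rigid}, this does not depend on $\pi$. With $t=0$ at all other vertices, we get $S(\psi)=S(\varphi)+t$.

Conversely, suppose that $\varphi,\psi$ are proximally equicontinuous and $S(\psi)=S(\varphi)+t$. Consider the patterns with $m=1$. They show that for each factor map $\pi$ of $\varphi$ onto $Y$, there is a factor map $\pi'$ of $\psi$ onto $Y$ with
$$\rho_Y(\pi'(x_0))=\rho_Y(\pi(x_0))+t(Y).$$
By Lemma~\ref{lem:rigid}, $\pi'$ is unique. By symmetry, $\pi\mapsto\pi'$ is a bijection.

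Now let $\pi_1,\dots,\pi_m$ have distinct images. The translate of their pattern by $t$ belongs to a tuple of factor maps of $\psi$ with the same label. By uniqueness, that tuple is $\pi_1',\dots,\pi_m'$. Hence
\begin{equation}\label{eq:join}
(\pi_1,\dots,\pi_m)(\C)=(\pi_1',\dots,\pi_m')(\C).
\end{equation}

Enumerate the clopen subsets of $\C$ as $(U_k)_{k\in\N}$. Let $\pi_{2k}$ be the $\varphi$-itinerary map of the partition $\{U_k,\C\setminus U_k\}$, written in the letters $4k,4k+1$. Choose $\pi_{2k+1}$ so that $\pi_{2k+1}'$ is the $\psi$-itinerary map of the same partition, written in the letters $4k+2,4k+3$. The images of the $\pi_i$ have disjoint alphabets, so they are distinct.

Both $(\pi_i)_{i\in\N}$ and $(\pi_i')_{i\in\N}$ separate points. They are thus equivariant embeddings of $(\C,\varphi)$ and $(\C,\psi)$ into $(\N^\Z)^\N$. By \eqref{eq:join}, their compact images have the same finite projections, so the images are equal. Therefore $\varphi$ and $\psi$ are conjugate.
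\end{proof}

\subsection{The lower bound}
We build Toeplitz systems by coding a rotation with open sets, as in the semicocycle construction of \cite{Dow}. The boundaries of these sets will be cosets of closed subgroups, and the cosets will record the patterns.

\begin{theorem}\label{thm:lower}
Let $K=\prod_p\Z/p\Z$, over the odd primes, with the rotation by $\mathbf 1=(1,1,\dots)$. Then $\Eg(F)$ is Borel reducible to conjugacy of regular Toeplitz systems over $K$.
\end{theorem}

\begin{proof}
{\em Step 1: Coordinates.} To each vertex $v\in\R$ and to each finite set $D\subseteq\R$ assign infinite sets $P_v$ and $P_D$ of odd primes, in a Borel way, so that sets with different indices have finite intersection. For example, identify the odd primes with $2^{<\N}$, embed the disjoint union of the two index spaces in $2^\N$, and take sets of initial segments. Put
$$Q_D=P_D\cup\bigcup_{v\in D}P_v.$$
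Because $P_{D'}\subseteq Q_{D'}$, we have
\begin{equation}\label{eq:anti}
Q_{D'}\setminus Q_D\text{ is finite}\ \Longrightarrow\ D'=D.
\end{equation}
For $z,z'\in K$, write $z\equiv_Pz'$ if $z(p)=z'(p)$ for all but finitely many $p\in P$.

Fix a Borel injection $\alpha\colon\R\to(0,1)$. Let $\theta\colon F\to K$ be the homomorphism that sends the generator $r$ to $(\lfloor p^{\alpha(r)}\rfloor\bmod p)_p$. For $\lambda\in F$, $n\in\Z$ and infinite $P$,
\begin{equation}\label{eq:indep}
\theta(\lambda)\equiv_Pn\mathbf 1\ \Longrightarrow\ \lambda=0.
\end{equation}
Indeed, if $\lambda\ne0$ has coefficients $k_r$, then $\big|\sum_rk_r\lfloor p^{\alpha(r)}\rfloor-n\big|$ tends to infinity and is $o(p)$. So for large $p$ it is not divisible by $p$.

\smallskip
{\em Step 2: The systems.} Let $C_D$ be the closed subgroup of elements of $K$ that vanish on $Q_D$. It is nowhere dense and Haar null. Split $K\setminus C_D$ into two open sets: $W_D$ consists of the elements whose first nonzero coordinate in $Q_D$ equals $1$, and $W_D^-$ consists of the rest. Since all primes used are at least $3$, both sets accumulate at every point of $C_D$. Hence $\partial W_D=C_D$.

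Let $s\in\Pat(F)$ have domain $D$. Call $z\in K$ a {\em lift} of $s$ if for some $n\in\Z$,
$$z\equiv_{P_D}n\mathbf 1\qquad\text{and}\qquad z\equiv_{P_v}\theta(s(v))+n\mathbf 1\quad\text{for all }v\in D.$$
Being a lift depends only on $z\res Q_D$. Lifts exist, and they have only countably many restrictions to $Q_D$.

For a countable $S\subseteq\Pat(F)$, the {\em windows} of $S$ are the sets $W_{\dom s}+z$, where $s\in S$ and $z$ is a lift of $s$. They form a countable family, invariant under translation by $\pm\mathbf 1$. We enumerate it in a Borel way as $(O_i)_{i\in\N}$. Put
$$\Sigma_S=\bigcup_i\partial O_i=\bigcup\{C_{\dom s}+z\colon s\in S,\ z\text{ a lift of }s\}.$$
This set is meager, null and invariant under the rotation. Let $X_S\subseteq K\times(2^\Z)^\N$ be the closure of
\begin{equation}\label{eq:graph}
\Big\{\Big(w,\big(\chi_{O_i}(w+n\mathbf 1)\big)_{n\in\Z,\,i\in\N}\Big)\colon w\in K\setminus\Sigma_S\Big\}.
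\end{equation}
We act on $X_S$ by the rotation on $K$ and by the shift on the other coordinates. Up to conjugacy over $K$, this system does not depend on the enumeration of the windows.

The projection $X_S\to K$ is onto. Its fiber over $w\notin\Sigma_S$ is a singleton, because every function in \eqref{eq:graph} is continuous at $w$. Its fiber over $w\in\partial O_i$ has at least two points, because both $O_i$ and the interior of its complement accumulate at $w$.

A nonempty closed invariant subset of $X_S$ projects onto $K$, so it contains the dense set \eqref{eq:graph}. Thus $X_S$ is minimal. It is infinite and zero-dimensional, hence a Cantor set. So $X_S$ is a regular Toeplitz system over $K$, and $\Sigma_S$ is exactly the set of points of $K$ with a nontrivial fiber.

The set $X_S$ meets a basic clopen set if and only if a corresponding open subset of $K$ is nonempty. That open set is a finite intersection of a clopen set with translates of sets $W_D$ and $W_D^-$, and its nonemptiness can be tested on a countable dense subset of $K$. Hence $S\mapsto X_S$ is Borel. A perfect subset of a Cantor space is canonically homeomorphic to $\C$, through the splitting nodes of its tree. This turns $S\mapsto X_S$ into a Borel map into $M(\C)$.

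\smallskip
{\em Step 3: Gauge equivalence gives conjugacy.} Suppose $S'=S+t$. The sets $P_v$ for $v\in V(S)$ and $P_{\dom s}$ for $s\in S$ form a countable almost disjoint family. Removing finitely many primes from each makes them disjoint. So there is $k\in K$ with
$$k\equiv_{P_v}\theta(t(v))\quad(v\in V(S)),\qquad k\equiv_{P_{\dom s}}0\quad(s\in S).$$
For $s\in S$, an element $z$ is a lift of $s$ if and only if $z+k$ is a lift of $s+t\res\dom s$. The windows of $S'$ are therefore the translates by $k$ of the windows of $S$. With matching enumerations, $(w,\xi)\mapsto(w+k,\xi)$ is a conjugacy from $X_S$ to $X_{S'}$.

\smallskip
{\em Step 4: Conjugacy gives gauge equivalence.} A conjugacy from $X_S$ to $X_{S'}$ induces an automorphism of their common maximal equicontinuous factor. This automorphism is the translation by some $k\in K$. The sizes of fibers are preserved, so $\Sigma_{S'}=\Sigma_S+k$.

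By \eqref{eq:indep}, for each vertex $v$ there is at most one $\lambda\in F$ such that $k\equiv_{P_v}\theta(\lambda)+n\mathbf 1$ for some $n\in\Z$. Let $t(v)$ be this $\lambda$ if it exists, and $0$ otherwise.

Take $s\in S$ with domain $D$, and a lift $z$ of $s$. The compact set $C_D+z+k$ is covered by the countably many cosets that make up $\Sigma_{S'}$. By the Baire category theorem, one of them contains a nonempty relatively open subset of $C_D+z+k$. Write it as $C_{D'}+z'$, where $z'$ lifts some $s'\in S'$ with domain $D'$.

It follows that, for some finite set $I$ of primes, every element of $K$ that vanishes on $Q_D\cup I$ lies in $C_{D'}$. So $Q_{D'}\subseteq Q_D\cup I$, and $D'=D$ by \eqref{eq:anti}. The cosets $C_D+z+k$ and $C_D+z'$ meet, so $k=z'-z$ on $Q_D$. Hence there is $n\in\Z$ with
$$k\equiv_{P_v}\theta(s'(v)-s(v))+n\mathbf 1\quad\text{for all }v\in D.$$
This says that $s'=s+t\res D$. We have shown $S+t\subseteq S'$. The same argument applied to $-k$ gives $S'-t\subseteq S$.
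\end{proof}

Theorems~\ref{thm:upper} and \ref{thm:lower}, with Lemma~\ref{lem:free}, prove Theorem~\ref{thm:main1}.

\section{The complexity of gauge equivalence\label{sec:4}}

\subsection{Lower bounds}
A countable set $Z\subseteq\R$ is coded by the patterns $v\mapsto0$ for $v\in Z$. This gives ${=^+}\le_B\Eg$. The next proposition is the rest of Theorem~\ref{thm:main2}(1).

\begin{proposition}\label{prop:abelian}
The orbit equivalence relation of any Borel action of a non-archimedean abelian Polish group $A$ is Borel reducible to $\Eg$. In particular, $\Eg$ is not Borel.
\end{proposition}

\begin{proof}
Let $A_0\ge A_1\ge\cdots$ be open subgroups forming a basis at $0$. Then $A=\varprojlim A/A_i$. Let $B$ be the countable group $\bigoplus_iA/A_i$. By (F1) and Lemma~\ref{lem:free}, it suffices to reduce translation of sequences $(Z_j)_{j\in\N}$ of closed subsets of $A$ to $\Eg(B)$.

For $a\in A$ and $m\in\N$, let $a^m$ be the pattern $i\mapsto a+A_i$ on $\{0,\dots,m\}$. Let $a^{m,j}$ be its extension by the value $0$ at the vertex $-j-1$. Assign to $(Z_j)$ the countable set
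$$S=\{a^m\colon a\in A,\ m\in\N\}\cup\{a^{m,j}\colon a\in Z_j,\ m,j\in\N\}.$$
This assignment is Borel. Translating $(Z_j)$ by $c\in A$ translates $S$ by the function that is $c+A_i$ at $i\in\N$ and $0$ elsewhere.

Conversely, suppose $S'=S+t$, where $S'$ is assigned to $(Z_j')$. Then $t\res\{0,\dots,m\}\in S'$ for all $m$. So $(t(i))_{i\in\N}$ lies in $\varprojlim A/A_i$, and is given by some $c\in A$. The patterns that contain the vertex $-j-1$ show that $Z_j'+A_m=Z_j+c+A_m$ for all $m$. As the sets are closed, $Z_j'=Z_j+c$.

The last assertion follows from (F2).
\end{proof}

\subsection{Upper bounds}
The converse of Proposition~\ref{prop:abelian} holds once the invariants $V(S)$ and $\Delta(S)$ are confined to a countable set.

\begin{lemma}\label{lem:fiber}
Let $\Lambda$ be a countable subgroup of $\R$. On the Borel set of all $S$ with $V(S)\cup\Delta(S)\subseteq\Lambda$, the relation $\Eg$ is Borel reducible to an orbit equivalence relation of the non-archimedean abelian Polish group $\Lambda^\Lambda$.
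\end{lemma}

\begin{proof}
Give $\Lambda$ the discrete topology. There are countably many patterns with vertices and values in $\Lambda$. The group $\Lambda^\Lambda$ acts continuously by translation on the space of all sets of such patterns. By \eqref{eq:base}, the map $S\mapsto S-b_S$ is a reduction to this action.
\end{proof}

We now define a relation below $=^{++}$ to which this lemma is an obstruction. Let $\Gamma$ be the free group on two generators. Choose normal subgroups $\Gamma_0\ge\Gamma_1\ge\cdots$ of finite index with trivial intersection, and put
$$L=\varprojlim\Gamma/\Gamma_k,\qquad T=2^\N\times\bigsqcup_k\Gamma/\Gamma_k,\qquad\Omega=T^\N.$$
The compact group $L$ contains $\Gamma$. It acts on the second coordinate of $T$ by left multiplication, with finite orbits, and it acts diagonally on $\Omega$. Define
$$\omega\,E_*\,\omega'\iff\exists\gamma\in\Gamma\ \ \{\omega_i'\colon i\in\N\}=\{\gamma\omega_i\colon i\in\N\}.$$
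The map $\omega\mapsto\big\{\{\gamma\omega_i\colon i\in\N\}\colon\gamma\in\Gamma\big\}$ shows that $E_*\le_B{=^{++}}$.

The first step of the next proof is the Baire category form of the finite support argument for the basic Cohen model. See \cite{Shani} for the use of that argument in Borel reducibility. The second step extends its conclusion from generic points to an entire $L$-orbit.

\begin{lemma}\label{lem:support}
Let $f_j\colon\Omega\to\R$, $j\in\N$, be Borel functions such that the set $R(\omega)=\{f_j(\omega)\colon j\in\N\}$ is unchanged when the coordinates of $\omega$ are permuted. Then there is $\omega\in\Omega$ such that
\begin{enumerate}
\item[\rm (a)] $\bigcup_{g\in L}R(g\omega)$ is countable;
\item[\rm (b)] for $g,g'\in L$, we have $g\omega\,E_*\,g'\omega$ if and only if $g'\in\Gamma g$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Step 1.} We find functions $d_{j,n}$ on $T^n$ such that for comeager many $\omega$,
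\begin{equation}\label{eq:support}
R(\omega)\subseteq\{d_{j,n}(\omega\res n)\colon j,n\in\N\}.
\end{equation}

Let $S_\infty$ act on $\Omega$ by permuting coordinates, and let $H_n$ be the pointwise stabilizer of $\{0,\dots,n-1\}$. Put $c_{j,n}(\omega)=r$ if $f_j(h\omega)=r$ for comeager many $h\in H_n$. Put $c_{j,n}(\omega)=\infty$ if there is no such $r$. The function $c_{j,n}$ is Borel and $H_n$-invariant.

Fix $j$ and $\omega$. The Borel function $\pi\mapsto f_j(\pi\omega)$ on $S_\infty$ takes values in the countable set $R(\omega)$. Each of its level sets differs from an open set by a meager set. Also, the cosets $H_n\pi$ form a neighborhood basis at $\pi$. So for comeager many $\pi$ there is $n$ with $f_j(\pi\omega)=c_{j,n}(\pi\omega)$. By the Kuratowski--Ulam theorem, some single $\pi$ has this property for comeager many $\omega$. Since $\pi$ is a homeomorphism of $\Omega$, we conclude that for comeager many $\omega$ there is $n$ with $f_j(\omega)=c_{j,n}(\omega)$.

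For $a\in T^n$, the function $\eta\mapsto c_{j,n}(a^\frown\eta)$ is invariant under the topologically transitive action of $S_\infty$ on $\Omega$. It is therefore constant on a comeager set. Call the constant $d_{j,n}(a)$. The function $d_{j,n}$ is Borel. By Kuratowski--Ulam again, $c_{j,n}(\omega)=d_{j,n}(\omega\res n)$ for comeager many $\omega$. This proves \eqref{eq:support}.

\smallskip
{\em Step 2.} Choose dense open sets $U_m\subseteq\Omega$ such that \eqref{eq:support} holds on $\bigcap_mU_m$. The projection $U_{m,n}$ of $U_m$ to $T^n$ is dense and open. The space $T^n$ is a disjoint union of clopen $L$-invariant sets, and on each of them $L$ acts through a finite quotient. So $\bigcap_{g\in L}gU_{m,n}$ is also dense and open. Hence comeager many $\omega$ have the following properties:
\begin{itemize}
\item the points $\omega_i$ are dense in $T$, and their first coordinates are distinct;
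\item $(g\omega_{i_1},\dots,g\omega_{i_n})\in U_{m,n}$ for all $m,n$, all distinct $i_1,\dots,i_n$, and all $g\in L$.
\end{itemize}
Fix such an $\omega$, and let $g\in L$ be arbitrary. We construct a rearrangement of $g\omega$ that lies in $\bigcap_mU_m$.

At stage $m$ we have a tuple $a$ of $n$ distinct entries of $g\omega$. Since $a\in U_{m,n}$, there are nonempty open sets $N_n,\dots,N_{n'}\subseteq T$ such that every extension $\eta$ of $a$ with $\eta_i\in N_i$ for $n\le i\le n'$ lies in $U_m$. The entries of $g\omega$ are dense and $T$ has no isolated points. So we can extend $a$ through these open sets by unused entries. We then append the first unused entry and pass to stage $m+1$.

The resulting sequence is a rearrangement of $g\omega$, and it satisfies \eqref{eq:support}. So every element of $R(g\omega)$ has the form $d_{j,n}(g\omega_{i_1},\dots,g\omega_{i_n})$. The $L$-orbit of each finite tuple is finite. As $g$ varies, only countably many such values occur. This proves (a).

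For (b), suppose $\{g'\omega_i\colon i\in\N\}=\{\gamma g\omega_i\colon i\in\N\}$ with $\gamma\in\Gamma$. The first coordinates are distinct and are fixed by $L$, so $g'\omega_i=\gamma g\omega_i$ for all $i$. By density, for each $k$ some $\omega_i$ lies in $2^\N\times\Gamma/\Gamma_k$. Hence $g'=\gamma g$. The other direction is immediate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main2}]
Part (1) was proved above. For part (2) it suffices to treat $E_*$ in place of $=^{++}$. Let $E_\Gamma^L$ be the orbit equivalence relation of the left translation action of $\Gamma$ on $L$. This action is free and preserves Haar measure.

Suppose that $\omega\mapsto S_\omega$ is a Borel reduction of $E_*$ to $\Eg$. Permuting the coordinates of $\omega$ does not change its $E_*$-class. So Lemma~\ref{lem:support} applies to $R(\omega)=V(S_\omega)\cup\Delta(S_\omega)$. Take $\omega$ as in that lemma, and let $\Lambda$ be the countable group generated by $\bigcup_gR(g\omega)$.

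By (b), the map $g\mapsto S_{g\omega}$ reduces $E_\Gamma^L$ to the restriction of $\Eg$ considered in Lemma~\ref{lem:fiber}. By that lemma and (F3), $E_\Gamma^L$ is hyperfinite. This contradicts (F4).

Suppose next that $\omega\mapsto\varphi_\omega$ is a Borel reduction of $E_*$ to flip conjugacy, with every $\varphi_\omega$ proximally equicontinuous. Let $S_\omega^+$ and $S_\omega^-$ be the images of $\varphi_\omega$ and $\varphi_\omega^{-1}$ under the reduction to $\Eg$ from Theorem~\ref{thm:main1}. The set
$$R(\omega)=V(S_\omega^+)\cup\Delta(S_\omega^+)\cup V(S_\omega^-)\cup\Delta(S_\omega^-)$$
is $E_*$-invariant. Take $\omega$ from Lemma~\ref{lem:support}, and let $g\,E'g'$ mean that $\varphi_{g\omega}$ and $\varphi_{g'\omega}$ are conjugate. Then $E'$ is a subrelation of $E_\Gamma^L$ of index at most $2$.

For each $\gamma\in\Gamma$, the set $\{g\colon g\,E'\,\gamma g\}$ is analytic, hence Haar measurable. So $E'$ is Borel on some conull $\Gamma$-invariant Borel set. On that set it is hyperfinite, by Lemma~\ref{lem:fiber} and (F3) applied to $g\mapsto S_{g\omega}^+$. This again contradicts (F4).

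Finally, $\Eg$ is not Borel by Proposition~\ref{prop:abelian}. It is not Borel complete because ${=^{++}}\le_BE_{S_\infty}$. By Theorem~\ref{thm:main1}, the same holds for the other four relations listed there.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:reverse}]
Theorems~\ref{thm:main1} and \ref{thm:main2} give
$${=^+}\ <_B\ \Eg\ <_B\ E_{S_\infty}.$$
On both classes, conjugacy has the degree of $\Eg$. Regular Toeplitz systems are uniquely ergodic. So by Theorem~\ref{thm:OE}, orbit equivalence has the degree of $E_{S_\infty}$ on Toeplitz systems and the degree of $=^+$ on the regular ones.
\end{proof}

\subsection{Further remarks}
Tame minimal $\Z$-systems are almost automorphic \cite{Gl,Hu}. So Theorem~\ref{thm:main2} also shows that neither conjugacy nor flip conjugacy is Borel complete on any class of tame Cantor minimal systems.

By \cite{GPS}, two Cantor minimal systems are flip conjugate exactly when their topological full groups are isomorphic. Thus the isomorphism of topological full groups, as a relation on almost automorphic Cantor systems, is not Borel complete. We do not know whether it is Borel reducible to $\Eg$.

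\begin{thebibliography}{99}

\bibitem{Aus} J. Auslander, {\em Minimal Flows and Their Extensions}, North-Holland, 1988.

\bibitem{BK} H. Becker and A. S. Kechris, {\em The Descriptive Set Theory of Polish Group Actions}, Cambridge Univ. Press, 1996.

\bibitem{DDSWY} X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang, {\em The Borel complexity of conjugacy for Cantor minimal systems}, arXiv:2609.12031.

\bibitem{DGKKK} K. Deka, F. Garc\'ia-Ramos, K. Kasprzak, P. Kunde and D. Kwietniak, {\em The conjugacy and flip conjugacy problem for Cantor minimal systems}, arXiv:2609.14656.

\bibitem{DG} L. Ding and S. Gao, {\em Non-archimedean abelian Polish groups and their actions}, Adv. Math. 307 (2017).

\bibitem{Dow} T. Downarowicz, {\em Survey of odometers and Toeplitz flows}, Contemp. Math. 385 (2005).

\bibitem{DKL} T. Downarowicz, J. Kwiatkowski and Y. Lacroix, {\em A criterion for Toeplitz flows to be topologically isomorphic and applications}, Colloq. Math. 68 (1995).

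\bibitem{FS} H. Friedman and L. Stanley, {\em A Borel reducibility theory for classes of countable structures}, J. Symbolic Logic 54 (1989).

\bibitem{GaoBook} S. Gao, {\em Invariant Descriptive Set Theory}, CRC Press, 2009.

\bibitem{GLS} S. Gao, R. Li and Y. Sun, {\em Orbit equivalence of Cantor minimal systems}, arXiv:2601.00179.

\bibitem{GPS} T. Giordano, I. F. Putnam and C. F. Skau, {\em Full groups of Cantor minimal systems}, Israel J. Math. 111 (1999).

\bibitem{Gl} E. Glasner, {\em The structure of tame minimal dynamical systems}, Ergodic Theory Dynam. Systems 27 (2007).

\bibitem{Hu} W. Huang, {\em Tame systems and scrambled pairs under an abelian group action}, Ergodic Theory Dynam. Systems 26 (2006).

\bibitem{JKL} S. Jackson, A. S. Kechris and A. Louveau, {\em Countable Borel equivalence relations}, J. Math. Log. 2 (2002).

\bibitem{Kaya} B. Kaya, {\em The complexity of topological conjugacy of pointed Cantor minimal systems}, Arch. Math. Logic 56 (2017).

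\bibitem{Kec} A. S. Kechris, {\em Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{LP} R. Li and B. Peng, {\em The conjugacy relation on minimal subshifts of finite rank is hyperfinite}, arXiv:2612.30064.

\bibitem{Mel} J. Melleray, {\em Dynamical simplices and Borel complexity of orbit equivalence}, Israel J. Math. 236 (2020).

\bibitem{ST} M. Sabok and T. Tsankov, {\em On the complexity of topological conjugacy of Toeplitz subshifts}, Israel J. Math. 220 (2017).

\bibitem{Shani} A. Shani, {\em Borel reducibility and symmetric models}, Trans. Amer. Math. Soc. 374 (2021).

\bibitem{Sol} S. Solecki, {\em Equivalence relations induced by actions of Polish groups}, Trans. Amer. Math. Soc. 347 (1995).

\bibitem{URL} D. Ulrich, R. Rast and M. C. Laskowski, {\em Borel complexity and potential canonical Scott sentences}, Fund. Math. 239 (2017).

\end{thebibliography}

\end{document}
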